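\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand\R{\mathbb{R}}
\newcommand\Sp{\mathbb{S}}
\newcommand\CoS{T^*\mathbb{S}^{d-1}}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\Vol{\mathrm{Vol}}
\newcommand\Op{\mathrm{Op}_h}
\newcommand\supp{\mathrm{supp}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{hyp}{Hypothesis}

\title{Phase shifts in trapped scattering:\\ a short proof of equidistribution, and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of \cite{Ing} asserts that the eigenvalues of the semiclassical
scattering matrix equidistribute, whatever the trapped set, provided the periodic points
of the scattering map have measure zero. We show that this statement is false, already for
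a smooth compactly supported potential in the plane. We give a short proof of a corrected
statement, based on coherent states and dominated convergence. Under the original
hypotheses, equidistribution holds outside a very small set of values of $h$. No value has
to be excluded if the energy is non-degenerate and the closed trajectories have measure
zero, or if the cut-off resolvent is polynomially bounded.
\end{abstract}

\section{Introduction}

Let $(X,g)$ be a complete connected Riemannian manifold of dimension $d\geq2$. We assume
that $X\setminus X_0$ is isometric to $\R^d\setminus K_0$ for some compact sets $X_0$ and
$K_0$, and we identify the two. Let $P_h=-h^2\Delta_g+V$, where $V$ is real, smooth and
supported in $X_0$. To $\phi\in L^2(\Sp^{d-1})$ we attach the free wave
\[
E_0\phi(x)=(2\pi h)^{-(d-1)/2}\int_{\Sp^{d-1}}e^{ix\cdot\theta/h}\phi(\theta)\,d\theta .
\]
Exactly one solution $u=E_h\phi$ of $(P_h-1)u=0$ is such that $u-E_0\phi$ is outgoing in
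the sense of Sommerfeld. The \emph{scattering matrix} $S_h$ is determined by requiring
$u-E_0S_h\phi$ to be incoming. It is unitary and $S_h-1$ is compact (see
\cite[Chapters 3 and 4]{DZ}). It agrees with the operator of \cite{Ing} up to conjugation
by the antipodal map. For $f:\Sp^1\to\mathbb C$ continuous with $1\notin\supp f$, put
\[
\langle\mu_h,f\rangle=(2\pi h)^{d-1}\,\Tr f(S_h).
\]

\paragraph{The scattering map}
Write $p=|\xi|_g^2+V$ and $\mathcal E=\{p=1\}$, and let $\Phi^t$ be the Hamiltonian flow of
$p$. A point $\rho=(\omega,\eta)\in\CoS$, with $\eta\perp\omega$, stands for the oriented
line $\eta+\R\omega$. The Liouville measure $\Vol$ is $d\rho=d\omega\,d\eta$. The
\emph{interaction region} $\mathcal I$ is the compact set of lines which meet $K_0$.

The trajectory in $\mathcal E$ which arrives from infinity along $\rho$ either stays
bounded in the future or leaves along a line $\kappa(\rho)$. In the first case we write
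$\rho\in\tilde\Gamma^-$. Reversing time defines $\tilde\Gamma^+$. The \emph{scattering map}
$\kappa$ is a symplectomorphism from the complement of $\tilde\Gamma^-$ onto that of
$\tilde\Gamma^+$.

\paragraph{The assumptions from \cite{Ing}}
Two conditions are imposed there.

\begin{hyp}\label{H1}
$\Vol(\tilde\Gamma^\pm)=0$.
\end{hyp}

\begin{hyp}\label{H2}
For each integer $l\neq0$, the points $\rho\in\mathcal I$ at which $\kappa^l$ is defined
and $\kappa^l(\rho)=\rho$ form a null set.
\end{hyp}

Theorem 1 of \cite{Ing} claims that they imply, for every $f$ as above,
\begin{equation}\label{equi}
\langle\mu_h,f\rangle\longrightarrow
\ell(f):=\frac{\Vol(\mathcal I)}{2\pi}\int_0^{2\pi}f(e^{i\theta})\,d\theta
\qquad(h\to0).
\end{equation}
The argument relies on Alexandrova's description of $S_h$ as a Fourier integral operator.
Her theorem assumes a polynomial bound on the cut-off resolvent
\cite[Assumption 1]{Ale}. That assumption is omitted in \cite[\S3.3]{Ing}, and it can fail
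when there is trapping.

\paragraph{Statement of the results}
We do not prove (\ref{equi}) in the generality claimed in \cite{Ing}, because it is false
in that generality (Theorem \ref{counter}). The following is what holds.

\begin{theorem}\label{main}
Assume Hypotheses \ref{H1} and \ref{H2}, and let $f$ be continuous on $\Sp^1$ with
$1\notin\supp f$.
\begin{itemize}
\item[(i)] For every $\varepsilon>0$, the set of $h\in(0,h_0)$ for which
$|\langle\mu_h,f\rangle-\ell(f)|>\varepsilon$ has Lebesgue measure $O(h_0^\infty)$.
\item[(ii)] If $\|\chi(P_h-1-i0)^{-1}\chi\|$ is bounded by a power of $1/h$ for each
$\chi\in C_c^\infty(X)$, then (\ref{equi}) holds.
\item[(iii)] If $dp\neq0$ on $\mathcal E$, and the periodic points of $\Phi^t$ in
$\mathcal E$ have zero Liouville measure, then (\ref{equi}) holds.
\end{itemize}
\end{theorem}

Part (ii) is the case in which \cite{Ale} applies. Part (iii) contains the non-trapping
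theorem of \cite{GHZ}. It also allows trapped sets of positive measure and exponentially
large resolvents.

\begin{theorem}\label{counter}
Let $X=\R^2$ be the Euclidean plane and let $X_0$ be the closed unit disc. There is a
smooth potential supported in $X_0$ such that Hypotheses \ref{H1} and \ref{H2} hold,
$dp\neq0$ on $\mathcal E$, and
\[
\limsup_{h\to0}\,\langle\mu_h,f\rangle\geq20\pi f(-1)
\]
for every continuous $f\geq0$ with $1\notin\supp f$.
\end{theorem}

Here $\Vol(\mathcal I)=4\pi$. If $0\leq f\leq f(-1)=1$, then $\ell(f)\leq4\pi$, so
(\ref{equi}) fails. Thus the exceptional set in (i) and the condition on periodic points in
(iii) cannot be removed. We do not know whether (\ref{equi}) can fail when $d\geq3$.

To prove Theorem \ref{main}, we write the trace as an integral over coherent states and
find the limit of the integrand at almost every point. Trapping enters only through one
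projection of small rank. We need neither the Fourier integral structure of $S_h$, nor the
exterior resolvent estimate, the singular value bounds and the weighted approximation
argument used in \cite{Ing}. The proof of Theorem \ref{counter} uses only Lemma
\ref{outer} and formula (\ref{stone}) from the earlier sections.

\paragraph{Relation to other works}
Equidistribution was proved for central potentials in \cite{DGHH}, for non-trapping
potentials in \cite{GHZ}, and for convex obstacles in \cite{GI}. We keep from \cite{GHZ}
and \cite{Ing} the idea, going back to \cite{Zel}, of testing the powers $S_h^k$ against
the absence of periodic points. Coherent states on the sphere, with a resolution of the
identity, were applied to $S_h$ in \cite{Ing2} in the non-trapping case. Symbols given by
integration along lines, as in Lemma \ref{xray}, appear for example in \cite{BP}.

Comparing resonant states with the eigenvalues of a reference operator is classical, see
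\cite{Ste}. Part (i) is modelled on the resolvent bounds for most frequencies of
\cite{LSW}. The counting in (iii) is that of Duistermaat and Guillemin \cite{DG}.

Nakamura and Pushnitski \cite{NP} showed that eigenvalues of the scattering matrix turn
around the circle as the energy crosses a shape resonance. Datchev and Jin \cite{DJ} showed
that trapping can be felt far from the support of $V$. Our example makes about $1/h$
resonances act at once, for infinitely many $h$ and a single potential. It uses Maxwell's
fish-eye, Wegner's averaging argument \cite{Weg}, and a quantitative form of Colin de
Verdi\`ere's transversality method for producing multiple eigenvalues \cite{CdV}.

\section{Classical dynamics}

\begin{lemma}\label{aperiodic}
Under Hypotheses \ref{H1} and \ref{H2}, for almost every $\rho\in\mathcal I$, all the points
$\kappa^{-k}(\rho)$, $k\geq1$, are defined and different from $\rho$.
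\end{lemma}

\begin{proof}
Since $\kappa$ preserves volume, Hypothesis \ref{H1} shows by induction that each
$\kappa^{-k}$ is defined almost everywhere. Now apply Hypothesis \ref{H2}.
\end{proof}

The two hypotheses say nothing about what lies behind a barrier, as the next lemma shows.

\begin{lemma}\label{outer}
Let $X_0$ be the closed unit disc in $\R^2$, and write $r=|x|$. Every smooth potential
supported in $X_0$ and equal to $\exp\big(3-\frac1{1-r}\big)$ for $1/2\leq r<1$ satisfies
Hypotheses \ref{H1} and \ref{H2}.
\end{lemma}

\begin{proof}
Trajectories coming from infinity stay in $\{r\geq2/3\}$, because $V>1$ for
$1/2\leq r<2/3$. There the angular momentum is conserved, and $w(r)=r^2(1-V)$ increases
from $0$ with positive derivative. So the trajectory with $|\eta|=b$ turns once, at the
radius $r_b$ where $w(r_b)=b^2$, and then escapes. Hence $\tilde\Gamma^\pm=\emptyset$, and
for $b>0$ the map $\kappa$ rotates the line by the angle $\pm\Sigma(b)$, where
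\[
\Sigma(b)=\pi-2\int_{r_b}^\infty\frac{b\,dr}{r\sqrt{w(r)-b^2}} .
\]
This function is analytic on $(0,1)$. To see it, split the integral at a fixed radius in
$(r_b,1)$, and substitute $w(r)=b^2+t^2$ in the inner part. It is not constant, since
$\kappa$ is continuous, reverses the lines with $b=0$ and fixes those with $b=1$. Therefore
$\Sigma(b)\in2\pi\mathbb Q$ for only countably many $b\in(0,1)$.
\end{proof}

\section{Tools from semiclassical analysis}

\subsection{Pseudodifferential calculus}

We write $\Op$ for a quantization on $\Sp^{d-1}$, $X$ or $\R^d$. Symbols are in
$C_c^\infty$, and the operators are given compactly supported kernels. On the sphere,
$(\omega,\eta)$ is identified with the covector $-\eta$ at $\omega$. Norms without a
subscript are $L^2$ norms or operator norms.

A family $u_h$ is \emph{tempered} if its norm on each compact set is bounded by a power of
$1/h$. A tempered family is \emph{negligible at} a point $z$ of phase space if
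$\|\Op(a)u_h\|\to0$ for some $a$ with $a(z)\neq0$. By ellipticity, the same is then true
for every $a$ supported close enough to $z$. We use three standard facts.

\begin{itemize}
\item[(A)] \emph{Ellipticity} \cite[Appendix E.2]{DZ}. Let $L\subset X$ be compact, and let
$\mathcal E_L$ be the part of $\mathcal E$ above $L$. If $b_+$ and $b_-$ have no common zero
on $\mathcal E_L$, there is a compact set $L'$ such that the solutions of $(P_h-1)u=0$ obey
\[
\|u\|_{L^2(L)}+\|h\nabla u\|_{L^2(L)}\leq
C\sum_\pm\|\Op(b_\pm)u\|+O(h^\infty)\|u\|_{L^2(L')}.
\]
If $a=1$ near $\mathcal E_L$ and $w$ is supported in $L$, then
$\|w-\Op(a)w\|\leq C\|(P_h-1)w\|+Ch\|w\|$.

\item[(B)] \emph{Propagation} \cite[Theorem E.47]{DZ}. If a tempered family of solutions of
$(P_h-1)u_h=0$ is negligible at $z\in\mathcal E$, it is negligible at $\Phi^t(z)$ for each
$t\in\R$.

\item[(C)] \emph{Local trace formula} (\cite{DG}, \cite{PR}, \cite[Chapters 10 and 11]{DS};
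needed only for part (iii)). Suppose $dp\neq0$ on $\mathcal E$, and let
$d\lambda=dx\,d\xi/dp$ be the Liouville measure of $\mathcal E$. Suppose that no point of
$\mathcal E\cap\supp a$ is periodic with period at most $T$. If $G$ is a real Schwartz
function with $\supp\hat G\subset[-T/2,T/2]$, then
\[
\Big\|\Op(a)\,G\Big(\frac{P_h-1}h\Big)\Big\|_{HS}^2=
\frac h{(2\pi h)^d}\Big(\|G\|_{L^2(\R)}^2\int_{\mathcal E}|a|^2d\lambda+o(1)\Big).
\]
Only the propagator for times $|t|\leq T$ near $\supp a$ is involved, so it does not matter
that $X$ is not compact.
\end{itemize}

\subsection{Coherent states}

Fix a real function $\alpha\in C_c^\infty((-1,1))$ with $\alpha(0)\neq0$. For $h\leq1$ and
$\rho=(\omega,\eta)$, set
\[
\phi_\rho(\theta)=c_h\,e^{-i\eta\cdot\theta/h}\,\alpha\big(|\theta-\omega|^2/h\big),
\qquad\text{where}\quad
c_h^2\int_{\Sp^{d-1}}\frac{\alpha(|\theta-\omega|^2/h)^2}{\theta\cdot\omega}\,d\theta=1 .
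\]
Then $c_h\asymp h^{-(d-1)/4}$, $\|\phi_\rho\|\leq1$ and $\|\phi_\rho\|\to1$. Below, a prime
denotes the orthogonal projection on $\omega^\perp$. In the coordinate $\theta'$, the state
$\phi_\rho$ is an ordinary wave packet of width $\sqrt h$, so
$\Op(a)\phi_\rho=a(\rho)\phi_\rho+o(1)$. It follows that $\phi_\rho$ is negligible at every
point other than $\rho$. It also follows that $\langle\psi_h,\phi_\rho\rangle\to0$ whenever
$\psi_h$ is bounded and negligible at $\rho$.

\begin{lemma}
For every trace class operator $T$ on $L^2(\Sp^{d-1})$,
\begin{equation}\label{trace}
(2\pi h)^{d-1}\Tr\,T=\int_{\CoS}\langle T\phi_\rho,\phi_\rho\rangle\,d\rho .
\end{equation}
For every $n$, uniformly in $\rho$ and for $x$ in a compact set,
\begin{equation}\label{beam}
|E_0\phi_\rho(x)|\leq C_nh^{-(d-1)/4}\big(1+|x'-\eta|/\sqrt h\big)^{-n}.
\end{equation}
\end{lemma}

\begin{proof}
We have $d\theta'=(\theta\cdot\omega)\,d\theta$, so Plancherel's formula gives
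\[
\int_{\omega^\perp}|\langle\psi,\phi_{\omega,\eta}\rangle|^2d\eta=(2\pi h)^{d-1}c_h^2
\int\frac{\alpha(|\theta-\omega|^2/h)^2}{\theta\cdot\omega}\,|\psi(\theta)|^2d\theta .
\]
Integrating in $\omega$ yields $(2\pi h)^{d-1}\|\psi\|^2$. This is (\ref{trace}) for
projections of rank one, and the general case follows by linearity and continuity.

For (\ref{beam}), substitute $\theta'=\sqrt h\,y$ in the definition of $E_0\phi_\rho$. The
result is $c_he^{ix\cdot\omega/h}$ times the Fourier transform, at $(\eta-x')/\sqrt h$, of
a function of $y$ which stays bounded in $C_c^\infty$.
\end{proof}

\subsection{The scattering matrix and free waves}

\begin{lemma}\label{xray}
For $b\in C_c^\infty(T^*\R^d)$, we have $\|\Op(b)E_0\|=O(1)$. Let $z=(x,\omega)$ with $x$ on
the line $\rho=(\omega,\eta)$. A bounded family $\psi_h$ is negligible at $\rho$ if and only
if $E_0\psi_h$ is negligible at $z$.
\end{lemma}

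\begin{proof}
Let $T=E_0^*\Op(b)^*\Op(b)E_0$, and let $c=|b|^2+O(h)$ be the left symbol of
$\Op(b)^*\Op(b)$. The kernel of $T$ is
\[
(2\pi h)^{1-d}\int_{\R^d}e^{-ix\cdot(\theta_1-\theta_2)/h}\,c(x,\theta_2)\,dx ,
\]
which is $O(h^\infty)$ away from the diagonal. Near the diagonal, write $x=\eta+t\omega$
with $\omega=(\theta_1+\theta_2)/|\theta_1+\theta_2|$ and $\eta\perp\omega$. The phase does
not depend on $t$. So $T$ is a pseudodifferential operator with principal symbol
$\int|b|^2(\eta+t\omega,\omega)\,dt$. In particular it is bounded uniformly in $h$, and
$T\psi_h\to0$ if and only if $\Op(b)E_0\psi_h\to0$. The symbol is positive at $\rho$ if
$b(z)\neq0$, and it is supported near $\rho$ if $b$ is supported near $z$. This gives both
implications.
\end{proof}

Let $R_0^\pm=(-h^2\Delta-1\mp i0)^{-1}$ on $\R^d$. Fix $r_0$ with $K_0\subset B(0,r_0)$, and
write $X_t=X\setminus\{|x|>t\}$ for $t\geq r_0$.

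\begin{lemma}\label{out}
If $F$ is supported in $\{|y|\leq r_0\}$ and $b$ in
$\{|x|>2r_0,\ \pm x\cdot\xi<|x|/2\}$, then $\|\Op(b)R_0^\pm F\|=O(h^\infty)\|F\|$.
\end{lemma}

\begin{proof}
By the asymptotics of Hankel functions, for $|x-y|\geq r_0$ the kernel of $R_0^\pm$ is
$h^{-(d+1)/2}e^{\pm i|x-y|/h}$ times an amplitude which is bounded with all its derivatives.
Its frequency in $x$ is $\xi=\pm(x-y)/|x-y|$. When $|x|\geq2r_0\geq2|y|$, this frequency
satisfies $\pm x\cdot\xi\geq\frac{\sqrt3}2|x|$. The claim follows by non-stationary phase.
\end{proof}

Let $\chi_0$ be any smooth function supported in $X_{r_0}$ and equal to $1$ near $X_0$. For
$u=E_h\phi$, the function $(1-\chi_0)u$ solves the free equation on $\R^d$ with source
$F=[h^2\Delta,\chi_0]u$. By uniqueness of outgoing and of incoming solutions,
\begin{equation}\label{inout}
(1-\chi_0)u=E_0\phi+R_0^+F=E_0S_h\phi+R_0^-F .
\end{equation}
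Stone's formula reads $R_0^+-R_0^-=\frac i{2h}E_0E_0^*$, and $E_0$ is injective. Hence
\begin{equation}\label{stone}
(S_h-1)\phi=\frac i{2h}E_0^*F .
\end{equation}

\section{Trace formula}

Fix a smooth function $\chi$ supported in $X_{4r_0}$ and equal to $1$ on $X_{3r_0}$. We have
\begin{equation}\label{poisson}
E_h=(1-\chi_0)E_0+(P_h-1-i0)^{-1}[P_h,\chi_0]E_0 ,
\end{equation}
so $\chi E_h:L^2(\Sp^{d-1})\to L^2(X)$ is compact. Given $M\geq2$, let $\Pi_h$ be the
spectral projection of $(\chi E_h)^*\chi E_h$ on $(h^{-2M},\infty)$, and let $n_h$ be its
rank. Thus $\|\chi E_h\phi\|\leq h^{-M}\|\phi\|$ on the kernel of $\Pi_h$, and the reverse
inequality holds on its range.

\begin{proposition}\label{key}
Assume Hypotheses \ref{H1} and \ref{H2}, and fix $M$. Then (\ref{equi}) holds along every
sequence $h\to0$ on which $n_h=o(h^{1-d})$.
\end{proposition}

\begin{proof}
Let $u=E_h\phi$. Interior elliptic regularity gives the first of the following bounds. The
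second follows from (\ref{inout}) and the form of the kernel of $R_0^+$:
\begin{equation}\label{temp}
\|F\|\leq C\|\chi u\|,\qquad
\|u\|_{L^2(L)}\leq C_Lh^{-d}\big(\|\phi\|+\|\chi u\|\big)\quad(L\text{ compact}).
\end{equation}
By (\ref{trace}), for every bounded operator $T$,
\begin{equation}\label{small}
\int_{\CoS}\|\Pi_hT\phi_\rho\|^2d\rho\leq(2\pi h)^{d-1}n_h\|T\|^2 .
\end{equation}
Apply this with $T=S_h^j$. It is enough to prove (\ref{equi}) along a subsequence of any
given subsequence. We may therefore assume that $\|\Pi_hS_h^j\phi_\rho\|\to0$ for almost
every $\rho$ and all $j\geq0$.

\paragraph{Trace inside the interaction region}
We first show that $S_h$ transports negligibility along $\kappa$.

\begin{lemma}\label{transport}
Let $\psi_h$ be bounded with $\|\Pi_h\psi_h\|\to0$, and let $\rho\notin\tilde\Gamma^-$. If
$\psi_h$ is negligible at $\rho$, then $S_h\psi_h$ is negligible at $\kappa(\rho)$.
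\end{lemma}

\begin{proof}
Since $S_h$ is unitary, we may replace $\psi_h$ by $(1-\Pi_h)\psi_h$. Then $u=E_h\psi_h$
and $F$ are tempered, by (\ref{temp}). On the trajectory which arrives along $\rho$, choose
a point $z$ far in the past and a point $z'$ far in the future. By Lemma \ref{xray},
$E_0\psi_h$ is negligible at $z$. So is $R_0^+F$, by Lemma \ref{out}, and hence so is $u$,
by (\ref{inout}). By (B), $u$ is negligible at $z'$. So is $R_0^-F$, by Lemma \ref{out}, and
hence so is $E_0S_h\psi_h$. Lemma \ref{xray} gives the conclusion.
\end{proof}

Let $k\geq1$. For almost every $\rho\in\mathcal I$, Lemma \ref{aperiodic} shows that
$\phi_\rho$ is negligible at $\kappa^{-k}(\rho)$. After $k$ applications of Lemma
\ref{transport}, $S_h^k\phi_\rho$ is negligible at $\rho$. Therefore
$\langle S_h^k\phi_\rho,\phi_\rho\rangle\to0$. These numbers are the Fourier coefficients of
the spectral measure of $S_h$ in the state $\phi_\rho$, a positive measure whose mass tends
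to $1$. By Weyl's criterion, it converges weakly to $d\theta/2\pi$. Since $\mathcal I$ has
finite volume, dominated convergence gives
\begin{equation}\label{inside}
\int_{\mathcal I}\langle f(S_h)\phi_\rho,\phi_\rho\rangle\,d\rho\longrightarrow\ell(f).
\end{equation}

\paragraph{Trace outside the interaction region}
For $\rho\notin\mathcal I$, choose $\chi_0$ so that its support misses the line $\rho$. If
$\phi\in\ker\Pi_h$ is a unit vector, then (\ref{stone}), (\ref{temp}) and (\ref{beam}) give
\[
|\langle(S_h-1)\phi,\phi_\rho\rangle|=\frac1{2h}|\langle F,E_0\phi_\rho\rangle|=O(h^\infty).
\]
Thus $\|(1-\Pi_h)(S_h-1)^*\phi_\rho\|\to0$. This norm is always at most $2$. For
$|\eta|\geq2r_0$ a single $\chi_0$ serves for all $\rho$, and (\ref{beam}) bounds the norm
by $C|\eta|^{-d}$ uniformly in $h$. By dominated convergence, and by (\ref{small}) with
$T=(S_h-1)^*$, we obtain
\[
\int_{\mathcal I^c}\|(S_h-1)^*\phi_\rho\|^2d\rho\longrightarrow0 .
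\]
Since $|f(z)|\leq C|z-1|^2$, the integral of
$\langle f(S_h)\phi_\rho,\phi_\rho\rangle$ over $\mathcal I^c$ tends to $0$. Adding
(\ref{inside}) and using (\ref{trace}) proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to bound $n_h$, which we do by producing quasimodes.

\begin{lemma}\label{quasi}
For $h$ small, the space $\mathcal Q_h=\chi E_h(\mathrm{Ran}\,\Pi_h)$ has dimension $n_h$,
and its elements satisfy $\|(P_h-1)w\|\leq Ch^M\|w\|$.
\end{lemma}

\begin{proof}
Let $u=E_h\phi$. Choose $b_\pm$ supported as in Lemma \ref{out}, with no common zero on the
part of $\mathcal E$ above the shell $\{3r_0\leq|x|\leq4r_0\}$. By (\ref{inout}), Lemmas
\ref{xray} and \ref{out}, and the unitarity of $S_h$,
\[
\|\Op(b_\pm)u\|\leq C\|\phi\|+O(h^\infty)\|F\|.
\]
The commutator $[P_h,\chi]$ is supported in the shell. So (A) and (\ref{temp}) give
\[
\|(P_h-1)\chi u\|=\|[P_h,\chi]u\|\leq C\|\phi\|+O(h^\infty)\|\chi u\|.
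\]
On the range of $\Pi_h$ we have $\|\phi\|\leq h^M\|\chi u\|$, and both claims follow.
\end{proof}

\begin{proof}[Proof of (i)]
Let $\lambda_j(h)$ be the Dirichlet eigenvalues of $P_h$ on $X_{5r_0}$. If $n_h>0$, one of
them lies within $Ch^M$ of $1$, by Lemma \ref{quasi}. For $h<h'$ in $[h_0/2,h_0]$, the
min-max principle and Poincar\'e's inequality give
\[
\lambda_j(h')-\lambda_j(h)\geq c(h'^2-h^2)\geq ch_0(h'-h).
\]
So each index $j$ accounts for a set of $h$ of measure $O(h_0^{M-1})$. By Weyl's law, only
$O(h_0^{-d})$ indices contribute. Summing over dyadic intervals, we find for $M>d+1$ that
$\{h<h_0:n_h>0\}$ has measure $O(h_0^{M-1-d})$. Outside this set (\ref{equi}) holds, by
Proposition \ref{key}. As $M$ is arbitrary, (i) follows.
\end{proof}

\begin{proof}[Proof of (ii)]
By (\ref{poisson}), $n_h=0$ when $M$ is large and $h$ is small.
\end{proof}

\begin{proof}[Proof of (iii)]
Take $M=2$. Choose $a$ with values in $[0,1]$, equal to $1$ near the part of $\mathcal E$
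above $X_{4r_0}$. Choose a real Schwartz function $G$ with $G(0)=1$ and
$\supp\hat G\subset[-1/2,1/2]$, and put $G_T=G(T(P_h-1)/h)$.

All periodic points lie in a compact subset of $\mathcal E$, on which $dp\neq0$. So there
is $T_0>0$ smaller than every period. For $T>T_0$, the points of period at most $T$ form a
compact null set. We can therefore write $a=a_1+a_2$ with $a_1,a_2\geq0$, where $a_1$
vanishes near this set and $\int_{\mathcal E}a_2^2\,d\lambda\leq1/T$.

By Lemma \ref{quasi}, (A) and the spectral theorem, uniformly over unit vectors
$w\in\mathcal Q_h$,
\[
w=\Op(a_1)G_Tw+\Op(a_2)G_{T_0}w+O_T(h).
\]
Taking Hilbert--Schmidt norms on $\mathcal Q_h$, we get
\[
(1-O_T(h))\sqrt{n_h}\leq\|\Op(a_1)G_T\|_{HS}+\|\Op(a_2)G_{T_0}\|_{HS}.
\]
By (C), the square of each term on the right is at most $h^{1-d}(C/T+o(1))$, with $C$
independent of $T$. Hence $n_h=o(h^{1-d})$, and Proposition \ref{key} applies.
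\end{proof}

\section{Proof of Theorem \ref{counter}}

We hide a round sphere behind the barrier of Lemma \ref{outer}. For suitable $h$, its
spherical harmonics give many almost bound states. An exponentially small change of the
potential tunes a large number of them to the phase shift $\pi$. This change is supported
in discs so small that the operation can be repeated for a much smaller $h$.

Let $(r,\vartheta)$ be polar coordinates, $\epsilon=10^{-3}$, and
$\gamma=4\epsilon^2(\epsilon^2+r^2)^{-2}$. The metric $\gamma|dx|^2$ makes
$\R^2\cup\{\infty\}$ the unit sphere $\Sp^2$. The set $\{r\leq\epsilon\}$ is a hemisphere,
and $\{r\geq1/4\}\cup\{\infty\}$ is a cap of radius $2\arctan(4\epsilon)<1/100$. Put
$D=\{r<1/2\}$. Fix a smooth radial potential $V_0$ as in Lemma \ref{outer}, such that
\[
V_0=1-100\gamma\ \text{ for }r\leq\tfrac14,\qquad
\partial_rV_0>0\ \text{ for }\tfrac14\leq r\leq\tfrac38,\qquad
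V_0\geq2\ \text{ for }\tfrac38\leq r\leq\tfrac12 .
\]
Call a real potential $V$ \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item $V-V_0\in C_c^\infty(D)$, and $V\geq2$ for $3/8\leq r\leq1/2$.
\item $V=1-100\gamma$ outside a compact subset of an open set $\Omega\subset\Sp^2$ which
contains the cap and is a finite union of spherical discs whose radii have sum less than
$1/100$.
\end{itemize}
The potential $V_0$ is admissible. We write $S_h(V)$ to display the dependence on $V$.

\begin{proposition}\label{step}
Let $V$ be admissible and let $h_N=10/\sqrt{N(N+1)}$. For all large $N$ there is an
admissible $V_N$ such that $\dim\ker(S_{h_N}(V_N)+1)\geq N$. Moreover, $V_N\to V$ in
$C^\infty$.
\end{proposition}

During its proof we write $h=h_N$ and $k=1/h\leq(N+1)/10$. The Laplacian, integrals and
norms are those of $\Sp^2$, and constants may depend on $V$ and $\Omega$ but not on $N$.
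The equation $(P_h-1)u=0$ becomes
\[
(-\Delta+q)u=0,\qquad q=k^2(V-1)/\gamma .
\]
We have $q=-N(N+1)$ wherever $V=1-100\gamma$. Also $|q|\leq CN^2$ on $D$, and $q\geq1$ for
$3/8\leq r\leq1/2$ when $N$ is large.

\subsection{Reduction to a boundary value problem}

For integers $m$ with $|m|>k$, let $y_m$ be the solution of
\begin{equation}\label{ode}
(r\partial_r)^2y=\big(m^2+k^2r^2(V_0-1)\big)y
\end{equation}
which equals $-Y_{|m|}(kr)$ for $r\geq1$. The first positive zeros of the Bessel function
$Y_\nu$ and of $Y_\nu'$ exceed $\nu$ \cite[\S10.21]{DLMF}, so $y_m(1)>0>y_m'(1)$. The
coefficient in (\ref{ode}) is positive on $[3/8,1]$. Hence $y_m>0>y_m'$ on this whole
interval, and $b_m:=-ry_m'/y_m|_{r=1/2}$ is positive.

Writing $v=\sum v_m(r)e^{im\vartheta}$, consider the closed form
\[
Q(v)=\int_D\big(|\nabla v|^2+q|v|^2\big)+2\pi\sum_{|m|>k}b_m|v_m(\tfrac12)|^2 .
\]
Its domain consists of the $v\in H^1(D)$ for which the sum is finite and
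$v_m(\frac12)=0$ for $|m|\leq k$. The associated self-adjoint operator $A$ has compact
resolvent and commutes with complex conjugation. Comparison with the Neumann Laplacian of
$D$ shows that $A$ has $O(N^2)$ eigenvalues below $1$.

\begin{lemma}\label{bvp}
If $W\in C_c^\infty(D)$ is real, then
\[
\dim\ker\big(S_h(V+h^2\gamma W)+1\big)\geq\dim\ker(A+W)-(2k+1).
\]
\end{lemma}

\begin{proof}
Let $v\in\ker(A+W)$. Near $r=1/2$, each $v_m$ solves (\ref{ode}). For $|m|>k$, the natural
boundary condition is $rv_m'=-b_mv_m$, so $v_m=c_my_m$ near $r=1/2$. For $|m|\leq k$, we
impose the linear conditions $v_m'(\frac12)=0$, of which there are at most $2k+1$. Then
$v=\sum_{|m|>k}c_my_me^{im\vartheta}$ near $\partial D$.

Since the $y_m$ decrease, this series converges in $L^2$ on every circle with
$1/2\leq r\leq1$. For $r\geq1$ we have
$|y_m(r)|\leq|H^{(1)}_{|m|}(kr)|\leq|H^{(1)}_{|m|}(k)|$. As $|m|\to\infty$ with $k$ fixed,
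the last quantity is equivalent to $y_m(1)$ and tends to infinity
\cite[\S\S10.18, 10.19]{DLMF}. So $(c_m)\in\ell^2$, and the series extends $v$ to a solution
$u$ on $\R^2$ for the potential $V+h^2\gamma W$.

By the Jacobi--Anger formula, $\sum c_mJ_{|m|}(kr)e^{im\vartheta}=E_0\phi$ for some
$\phi\in L^2(\Sp^1)$. For $r>1$,
\[
u+iE_0\phi=i\sum c_mH^{(1)}_{|m|}(kr)e^{im\vartheta},\qquad
u-iE_0\phi=-i\sum c_mH^{(2)}_{|m|}(kr)e^{im\vartheta}.
\]
The first sum is outgoing and the second is incoming. Hence $S_h(-i\phi)=i\phi$. Finally,
if $\phi=0$ then $v$ vanishes near $\partial D$, and $v=0$ by unique continuation.
\end{proof}

From here on all functions are real. This does not change the dimension of $\ker(A+W)$.

\subsection{Two lemmas on spherical harmonics}

Let $\mathcal H_N$ be the space of spherical harmonics of degree $N$, which has dimension
$2N+1$. We use Bernstein's inequality: along a great circle, the $j$-th derivative of a
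polynomial of degree $n$ is at most $n^j$ times its supremum.

\begin{lemma}\label{avoid}
There is $c>0$ such that, for large $N$, some subspace $\mathcal U\subset\mathcal H_N$ of
dimension at least $1.8N$ satisfies $\|u\|_{L^2(\Omega)}\leq e^{-cN}\|u\|$ for all
$u\in\mathcal U$.
\end{lemma}

\begin{proof}
Consider one of the discs of $\Omega$, of radius $t$, and let $n=\lceil6Nt\rceil$. The
harmonics of order $|m|\geq n$ about its centre span a subspace of codimension
$2n-1\leq12Nt+1$, and they vanish to order $n$ at the centre. For $u$ in this subspace,
Taylor's formula and Bernstein's inequality give, on the disc,
\[
|u|\leq\frac{(Nt)^n}{n!}\|u\|_\infty\leq(e/6)^n\sqrt{2N+1}\,\|u\|.
\]
Let $\mathcal U$ be the intersection of these subspaces over all the discs. Its codimension
is at most $0.12N+O(1)$.
\end{proof}

\begin{lemma}\label{prescribe}
For large $N$, there are $O(N^2)$ open discs of radius $N^{-3}$, centred in the hemisphere
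$\{r\leq\epsilon\}$, with the following property. To each symmetric bilinear form $B$ on
$\mathcal H_N$ one can associate, linearly, a smooth function $W_B$ compactly supported in
their union, such that
\[
\int W_B\,uu'=B(u,u')\quad(u,u'\in\mathcal H_N),\qquad
\|W_B\|_{C^n}\leq N^{C_n}\|B\|\quad(n\geq0).
\]
\end{lemma}

\begin{proof}
Let $(e_i)$ be an orthonormal basis of $\mathcal H_N$, and put
$RB=\sum_{i,j}B(e_i,e_j)e_ie_j\in L^2(\Sp^2)$. Equip the symmetric forms with the
Hilbert--Schmidt norm. By the addition theorem, $RR^*$ has kernel
$\big(\frac{2N+1}{4\pi}\big)^2\mathsf P_N(x\cdot y)^2$, where $\mathsf P_N$ is the Legendre
polynomial and $x,y$ are unit vectors of $\R^3$. For $0\leq j\leq N$, the Funk--Hecke
formula and Adams' formula \cite{Ada} give its eigenvalue on $\mathcal H_{2j}$:
\[
\frac{(2N+1)^2}{8\pi}\int_{-1}^1\mathsf P_N^2\,\mathsf P_{2j}
=\frac{(2N+1)^2}{4\pi(2N+2j+1)}\cdot\frac{\alpha_j^2\,\alpha_{N-j}}{\alpha_{N+j}},
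\qquad\alpha_n=4^{-n}\binom{2n}n .
\]
The sequence $\alpha_n$ decreases and $\alpha_n\geq1/(2n+1)$. So these eigenvalues are at
least $1/(4\pi(4N+1))$. Their total multiplicity is $\sum_{j=0}^N(4j+1)=(N+1)(2N+1)$, which
is the dimension of the space of symmetric forms. Therefore
$\|RB\|\geq cN^{-1/2}\|B\|_{HS}$ for all $B$.

Choose $O(N^2)$ points $x_i$ of the hemisphere such that each point of the hemisphere is
within $1/(8N)$ of one of them. Let $\varphi_i\geq0$ be rescaled bump functions of integral
$1$, compactly supported in the discs of radius $N^{-3}$ around the $x_i$. The function
$RB$ is an even polynomial of degree at most $2N$, so $|RB|$ attains its maximum in the
hemisphere. By Bernstein's inequality,
\[
\max_i\Big|\int\varphi_i\,RB\Big|\geq\tfrac12\|RB\|_\infty\geq c'N^{-1/2}\|B\|_{HS}.
\]
The map $B\mapsto(\int\varphi_i\,RB)_i$ is the adjoint of the map which sends a vector
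$(w_i)$ to the form $\int(\sum w_i\varphi_i)uu'$. The latter therefore has a linear right
inverse of norm $O(N^{1/2})$. We take $W_B=\sum w_i\varphi_i$, with $(w_i)$ given by this
inverse.
\end{proof}

\subsection{Creating the multiple eigenvalue}

Fix $\psi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near the cap and near the closure of
$\{V\neq1-100\gamma\}$. Fix $\zeta\in C_c^\infty(\Omega\cap D;[0,1])$ equal to $1$ on
$\supp\psi\cap\{r\leq3/8\}$, a set which contains $\supp\nabla\psi$. Neither function
depends on $N$. Put $A_s=A+s\zeta$ and $\delta=e^{-cN/5}$, with $c$ as in Lemma
\ref{avoid}. We extend functions on $D$ by zero. For $v$ in the domain of $A$,
\begin{equation}\label{comm}
\big(-\Delta-N(N+1)\big)(1-\psi)v=(1-\psi)(A_s-s\zeta)v+[\Delta,\psi]v
\quad\text{on }\Sp^2.
\end{equation}

\begin{lemma}\label{wegner}
For large $N$, there is $s\in[0,\delta]$ such that the spectral subspace $\mathcal K$ of
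$A_s$ for $[-\delta^2,\delta^2]$ has dimension at most $2N+1$.
\end{lemma}

\begin{proof}
By Rellich's theorem, the eigenvalues $\lambda_j(s)$ and normalized eigenfunctions $v_j(s)$
can be labelled analytically in $s$, and $\lambda_j'=\langle\zeta v_j,v_j\rangle\geq0$. Only
$O(N^2)$ branches meet $[-\delta^2,\delta^2]$ for $s\geq0$. Hence
\[
\int_0^\delta\sum_{|\lambda_j(s)|\leq\delta^2}\langle\zeta v_j,v_j\rangle\,ds
\leq CN^2\delta^2 .
\]
Choose $s$ at which the sum is at most $CN^2\delta$. Every unit vector $v\in\mathcal K$ then
satisfies $\|\zeta v\|^2\leq CN^2\delta$ and $\|A_sv\|\leq\delta^2$.

On $D\cap\supp\psi$ we have $q\geq1-CN^2\zeta^2$. Since $\psi=1$ near $\partial D$, the
usual localization identity gives
\[
\|\psi v\|^2-CN^2\|\zeta v\|^2\leq Q(\psi v)\leq
\langle A_sv,\psi^2v\rangle+\|v\nabla\psi\|^2 .
\]
Thus $\|\psi v\|=o(1)$. Next, $[\Delta,\psi]v=2\,\mathrm{div}(v\nabla\psi)-v\Delta\psi$, so
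the right side of (\ref{comm}) is $o(1)$ in $H^{-1}(\Sp^2)$.

Suppose that $\dim\mathcal K>2N+1$. We can then choose $v$ with
$(1-\psi)v\perp\mathcal H_N$. For $l\neq N$ we have
$|l(l+1)-N(N+1)|\geq(1+l(l+1))^{1/2}$, so (\ref{comm}) gives $\|(1-\psi)v\|=o(1)$. This
contradicts $\|v\|=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Take $s$ and $\mathcal K$ from Lemma \ref{wegner}. Let $\Pi$ be the orthogonal projection on
$\mathcal K$, and let $\Pi'=1-\Pi$. For a unit vector $u\in\mathcal U$, Lemma \ref{avoid}
and interior elliptic regularity give, for large $N$,
\[
\|A_s(1-\psi)u\|\leq\|[\Delta,\psi]u\|+\|\zeta u\|\leq CN\|u\|_{L^2(\Omega)}\leq\delta^4 .
\]
So $Ju:=\Pi(1-\psi)u$ satisfies $\|A_sJu\|\leq\delta^4$ and $\|Ju-u\|\leq2\delta^2$. In
particular, $J:\mathcal U\to\mathcal K$ is injective.

If $\|W\|_\infty\leq\delta^2/2$, then $\Pi'(A_s+W)\Pi'$ is invertible on
$\mathcal K^\perp$, and its inverse has norm at most $2\delta^{-2}$. The Schur complement
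\[
Z(W)=\Pi(A_s+W)\Pi-\Pi W\Pi'\big(\Pi'(A_s+W)\Pi'\big)^{-1}\Pi'W\Pi
\]
is a symmetric operator on $\mathcal K$. It depends continuously on $W$, and its kernel has
the same dimension as that of $A_s+W$. For unit vectors $u,u'\in\mathcal U$,
\[
\langle Z(W)Ju,Ju'\rangle=\int Wuu'
+O\big(\delta^4+\delta^2\|W\|_\infty+\delta^{-2}\|W\|_\infty^2\big).
\]

Now let $B$ be a symmetric form on $\mathcal U$ with $\|B\|\leq\delta^3$. Extend it by zero
to $\mathcal H_N$ and take $W=W_B$. Then $\|W\|_\infty\leq N^{C_0}\delta^3\leq\delta^2/2$,
and the error above is $O(N^{2C_0}\delta^4)=o(\delta^3)$. Therefore
\[
B\longmapsto B-\langle Z(W_B)J\,\cdot\,,J\,\cdot\,\rangle
\]
maps the ball $\{\|B\|\leq\delta^3\}$ continuously into itself. By Brouwer's theorem, it
has a fixed point $B$. For this $B$, the operator $Z(W_B)$ sends $J\mathcal U$ into the
orthogonal complement of $J\mathcal U$ in $\mathcal K$. Hence
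\[
\dim\ker(A+s\zeta+W_B)=\dim\ker Z(W_B)\geq2\dim\mathcal U-\dim\mathcal K\geq1.6N-1 .
\]

Set $V_N=V+h^2\gamma(s\zeta+W_B)$. By Lemma \ref{bvp}, $-1$ is an eigenvalue of $S_h(V_N)$
of multiplicity at least $1.6N-1-(2k+1)$, which exceeds $N$ for large $N$. Since $\delta$ is
exponentially small, $V_N\to V$ in $C^\infty$. Finally, $s\zeta$ is non-negative and
compactly supported in $\Omega\cap D$. The discs which carry $W_B$ lie in $\{r<1/4\}$, and
their radii have sum $O(1/N)$. Adding them to $\Omega$ shows that $V_N$ is admissible for
large $N$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{counter}]
On $\R^2$ we may take $\chi_0=0$ and $F=-Vu$ in (\ref{inout}) and (\ref{stone}). This gives
the usual formula
\[
S_h(V)=1-\frac i{2h}E_0^*(1+VR_0^+)^{-1}VE_0 .
\]
The inverse exists on $L^2(X_0)$, by the Fredholm alternative and uniqueness of outgoing
solutions. So for fixed $h$, the map $V\mapsto S_h(V)$ is continuous from the supremum norm
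to the operator norm.

Starting from $V^{(0)}=V_0$, apply Proposition \ref{step} repeatedly to define
$V^{(j)}=(V^{(j-1)})_{N_j}$, and write $h_j$ for $h_{N_j}$. Given $\varepsilon>0$, we choose
each $N_j>N_{j-1}$ so large that
\[
\|V^{(j)}-V^{(j-1)}\|_{C^j}\leq2^{-j}\varepsilon,\qquad
\|S_{h_i}(V^{(j)})-S_{h_i}(V^{(j-1)})\|\leq2^{-j}\quad(i<j).
\]
The limit $V$ is smooth and equals $V_0$ for $r\geq1/2$. By Lemma \ref{outer}, it satisfies
Hypotheses \ref{H1} and \ref{H2}. Since $\nabla V_0\neq0$ on $\{V_0=1\}$, we have $dp\neq0$
on $\mathcal E$ if $\varepsilon$ is small.

We also have $\|S_{h_j}(V)-S_{h_j}(V^{(j)})\|\leq2^{-j}$. Hence $S_{h_j}(V)+1$ has norm at
most $2^{-j}$ on a subspace of dimension $N_j$. By the spectral theorem, $S_{h_j}(V)$ has at
least $N_j$ eigenvalues within $2^{-j}$ of $-1$. For $f\geq0$, this gives
\[
\langle\mu_{h_j},f\rangle\geq2\pi h_jN_j\min_{|z+1|\leq2^{-j}}f(z)
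\longrightarrow20\pi f(-1).\qedhere
\]
\end{proof}

\end{document}
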